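\documentclass[10pt]{amsart}
\calclayout
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Idl}{\mathrm{Idl}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\SL}{\mathfrak{Sl}}
\newcommand{\inn}{\mathit{inn}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\ValSite}{\mathrm{ValSite}}
\newcommand{\MeasFrm}{\mathrm{MeasFrm}}
\newcommand{\down}{{\downarrow}}

\begin{document}
\title{Measure locales via closed ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

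\begin{abstract}
We give a short proof of Lehner's theorem that the measure algebra of a Radon
measure is the frame generated by the compact sets and their measures. The
isomorphism is written down directly. No sheaf theory is used, and
localizability of Radon measures is a consequence rather than an input. We also
derive the universal property of this frame, and the functorial measure on the
locale of sublocales, from the closure operator of a one-sided distance. The
universal property needs a hypothesis that is missing from its original
statement, and we determine that hypothesis exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Radon measure is determined by its values on compact sets, and most of its
uses factor through its algebra of measurable sets modulo null sets. One would
therefore like to pass from the first to the second in a single step. Lehner
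\cite{Leh25} does this with a Grothendieck topology, building on the point-free
measure theory of Leroy \cite{Ler13} and Simpson \cite{Sim12}, among others.
His main result answers three questions:
\begin{enumerate}
\item What universal property does the construction have?
\item Does it recover the classical measure algebra?
\item Does it measure all sublocales of a space, in a functorial way?
\end{enumerate}
In this article we answer all three using only ideals of a lattice.

Let us fix the language. A \emph{lattice} is always distributive with a least
element $0$, and homomorphisms preserve $0$, $\vee$ and $\wedge$. A
\emph{valuation} on a lattice $D$ is a monotone map $\mu : D \to [0,\infty]$
with
\[
\mu(0)=0, \qquad \mu(p)+\mu(q)=\mu(p\vee q)+\mu(p\wedge q).
\]
If all its values are finite, $(D,\mu)$ is a \emph{valuation site}. In that
case:
\begin{itemize}
\item A \emph{$\mu$-approximation} of $p$ is a directed family of elements
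$p_i \le p$ with $\sup_i \mu(p_i)=\mu(p)$.
\item A \emph{$\mu$-ideal} is an ideal of $D$ that contains $p$ as soon as it
contains a $\mu$-approximation of $p$. We write $[p]$ for the least $\mu$-ideal
containing $p$.
\item The \emph{inner measure} of an ideal $I$ is
$\mu_*(I)=\sup_{p\in I}\mu(p)$.
\end{itemize}
Let $D^{\inn}$ be the set of $\mu$-ideals, ordered by inclusion. Lehner's inner
topology is generated by finite joins and $\mu$-approximations, so $D^{\inn}$
is by definition the frame of opens of his locale $L(D,\mu)$.

In the other direction, the elements of finite measure in a frame $F$ with a
measure form a valuation site $F^{\fin}$. We call $F$ \emph{strict} if its
measure is strictly increasing on $F^{\fin}$. The remaining terms are explained
in Section~\ref{sec:locales}.

\begin{theorem}[See Theorem \ref{thm:adjunction}]\label{intro:adjunction}
The functor $(-)^{\inn}$ from valuation sites to strict measure frames is left
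adjoint to $(-)^{\fin}$. The adjunction is idempotent. It restricts to an
equivalence between faithful, bounded $\sigma$-complete valuation sites and
locally finite, faithful measure frames.
\end{theorem}

The equivalence is exactly that of \cite[Theorem 1.1]{Leh25}. The adjunction is
asserted there for all measure frames, and in that generality it is false.
Example~\ref{ex:counter} gives a counterexample and shows that strictness is
necessary as well as sufficient. The next two theorems hold as originally
stated. We write $\K(X)$ for the lattice of compact subsets of a Hausdorff
space $X$.

\begin{theorem}[See Theorem \ref{thm:radon}]\label{intro:radon}
For a Radon measure $(X,\B,\mu)$ on a Hausdorff space, with null ideal $\N$,
the assignment
\[
\B/\N \longrightarrow \K(X)^{\inn}, \qquad
E \longmapsto \{K\in\K(X) \mid \mu(K\setminus E)=0\}
\]
is a measure-preserving isomorphism of frames.
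\end{theorem}

This is \cite[Theorem 1.2]{Leh25}. The proof given there starts from the
localizability of Radon measures, quoted from \cite[415A]{Fre03}, in order to
know that $\B/\N$ is a frame. It then applies the comparison lemma for sites
and matches two Grothendieck topologies by computing measures of essential
suprema. All of these steps can be dropped if one maps \emph{out of} $\B/\N$,
since no supremum in $\B/\N$ is then required. Inner regularity makes the map
an order embedding, and a preimage of a $\mu$-ideal $I$ is the union of one
maximal disjoint family of compact sets chosen inside $I$. The whole proof is
in Section~\ref{sec:classical}, which quotes no theorem and can be read on its
own.

\begin{theorem}[See Theorem \ref{thm:sublocales}]\label{intro:sublocales}
A Radon valuation on a Hausdorff space $X$, and in particular a Radon measure,
induces a measure on the locale of sublocales $\SL(X)$ for which
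$\SL(X)\to X$ is measure-preserving. This measure is functorial in compactly
measure-preserving continuous maps. In particular, it is invariant under
measure-preserving homeomorphisms.
\end{theorem}

This is \cite[Theorem 1.7 and Corollary 1.8]{Leh25}. Our proofs of Theorems
\ref{intro:adjunction} and \ref{intro:sublocales} rest on one observation: the
$\mu$-ideals are the ideals that are closed for the one-sided distance
$d(p,q)=\mu(p)-\mu(p\wedge q)$. Two telescoping identities for $d$ replace the
verification of a Grothendieck topology and its sheafification. A single
extension lemma then replaces flat functors, morphisms of sites, and the
auxiliary locally coherent locale $X^{\K}$ with its open maps.

\begin{remark}
The definitions and the three statements are Lehner's, and we know of no other
earlier proof of them. Lemma~\ref{lem:boolean}, and the passage to sublocales
through a Boolean frame, follow his arguments. He also describes
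sheafification by $\epsilon$-approximation. The symmetrization of $d$ is
Birkhoff's distance on a lattice with a valuation \cite[Chapter X]{Bir67}, and
metric methods in point-free measure theory appear in \cite{CP02}. Exhausting a
Radon measure by disjoint self-supporting compact sets is the classical
construction of a \emph{concassage} \cite{Sch73,GP84}, which also underlies
\cite[415A]{Fre03}. Our variation is to carry it out inside a given ideal, so
that no local representatives have to be found and glued afterwards.
\end{remark}

\begin{remark}
We work with the axiom of choice. Apart from elementary facts, the only result
we quote is Theorem~\ref{thm:dissolution}, a textbook description of $\SL$ that
involves no measures. The further results of \cite{Leh25}, such as those on
regular contents and on manifolds, are not treated here.
\end{remark}

\section{Locale theory}\label{sec:locales}

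A \emph{frame} is a complete lattice in which binary meets distribute over
arbitrary joins. A \emph{partial frame homomorphism} preserves arbitrary joins
and binary meets, and a \emph{frame homomorphism} also preserves the top
element. A map of locales $f : L\to M$ is a frame homomorphism
$f^* : \Op(M)\to\Op(L)$.

\begin{definition}
A \emph{measure} on a frame $F$ is a valuation $\nu$ that takes directed joins
to suprema. It is
\begin{itemize}
\item \emph{locally finite} if $\bigvee F^{\fin}=1$;
\item \emph{faithful} if $a\le b$ and $\nu(a\wedge k)=\nu(b\wedge k)$ for all
$k\in F^{\fin}$ together imply $a=b$;
\item \emph{strict} if $a\le b$ and $\nu(a)=\nu(b)<\infty$ together imply
$a=b$.
\end{itemize}
The category $\MeasFrm$ consists of frames with a measure and
measure-preserving partial frame homomorphisms. The strict objects span the
full subcategory $\MeasFrm_{\mathrm{str}}$.
\end{definition}

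\begin{definition}
The category $\ValSite$ consists of valuation sites and valuation-preserving
lattice homomorphisms. A valuation site is \emph{faithful} if $\mu$ is strictly
increasing. It is \emph{bounded $\sigma$-complete} if every ascending sequence
$(p_n)$ with $\sup_n\mu(p_n)<\infty$ has a join, and this join has valuation
$\sup_n\mu(p_n)$.
\end{definition}

The sublocales of a locale $L$, under reverse inclusion, form a frame
$\Sl(L)^{op}$ whose locale is denoted $\SL(L)$. Sending an open to its closed
complement is a frame homomorphism $\nabla : \Op(L)\to\Sl(L)^{op}$, which
defines the map $\SL(L)\to L$.

\begin{theorem}[{\cite{JT84}; see \cite[III.3.2 and IV.6.3]{PP12}}]
\label{thm:dissolution}
Every frame homomorphism from $\Op(L)$ to a Boolean frame has the form
$u\circ\nabla$ for a unique frame homomorphism $u$. Moreover, $\SL$ is a
functor on locales, with $\SL(f)^*\circ\nabla=\nabla\circ f^*$.
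\end{theorem}

\section{Valuations on lattices and frames}

\subsection{The closure of an ideal}

Let $(D,\mu)$ be a valuation site. By modularity we may define
\[
d(p,q)\;=\;\mu(p\vee q)-\mu(q)\;=\;\mu(p)-\mu(p\wedge q).
\]
For sets, this is the measure of $p\setminus q$. The first expression shows
that $d$ is increasing in $p$, and the second that it is decreasing in $q$.
They also give the telescoping identities
\[
d(p\vee q,r)=d(p,q\vee r)+d(q,r), \qquad
d(p,q\wedge r)=d(p,q)+d(p\wedge q,r).
\]
By monotonicity, the first identity implies \eqref{eq:triangle} and
\eqref{eq:join} below, and the second implies \eqref{eq:meet}:
\begin{align}
d(p,r)&\le d(p,q)+d(q,r), \label{eq:triangle}\\
d(p\vee q,r)&\le d(p,r)+d(q,r), \label{eq:join}\\
d(p,q\wedge r)&\le d(p,q)+d(p,r). \label{eq:meet}
\end{align}
The \emph{closure} of an ideal $I$ is
\[
\overline I=\Big\{p \;\Big|\; \inf_{q\in I}d(p,q)=0\Big\}
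=\Big\{p \;\Big|\; \sup_{q\in I}\mu(p\wedge q)=\mu(p)\Big\}.
\]

\begin{lemma}\label{lem:closure}
For ideals $I$ and $J$, the set $\overline I$ is the least $\mu$-ideal
containing $I$, and
\[
\overline{I\cap J}=\overline I\cap\overline J, \qquad
\mu_*(\overline I)=\mu_*(I).
\]
\end{lemma}

\begin{proof}
The set $\overline I$ contains $I$ and is downward closed. It is closed under
binary joins by \eqref{eq:join}, as $I$ is directed. If $(p_i)$ is a
$\mu$-approximation of $p$ in $\overline I$, then $\inf_i d(p,p_i)=0$, so
$p\in\overline I$ by \eqref{eq:triangle}. Thus $\overline I$ is a $\mu$-ideal.
It is the least one containing $I$, because every $p\in\overline I$ has the
$\mu$-approximation $(p\wedge q)_{q\in I}$ in $I$. The two equations follow
from \eqref{eq:meet} and from $\mu(p)\le\mu(q)+d(p,q)$, respectively.
\end{proof}

\begin{proposition}\label{prop:frame}
The poset $D^{\inn}$ is a frame, and $\mu_*$ is a locally finite and faithful
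measure on it. The map $p\mapsto[p]$ is a valuation-preserving lattice
homomorphism.
\end{proposition}

\begin{proof}
Since $D$ is distributive, its ideals form a frame $\Idl(D)$. Directed joins in
this frame are unions, while $I\vee J$ and $I\cap J$ consist of the elements
$p\vee q$, respectively $p\wedge q$, with $(p,q)\in I\times J$. Hence $\mu_*$
takes directed joins to suprema. It is modular, as one sees by passing to the
limit along the directed set $I\times J$ in the modular law for $\mu$.

Closure is a surjection $\Idl(D)\to D^{\inn}$. By Lemma~\ref{lem:closure} it is
left adjoint to the inclusion, so it preserves joins, and it also preserves
finite meets and $\mu_*$. Therefore the distributive law and the axioms of a
measure descend to $D^{\inn}$. The claim about $[p]$ follows because $[p]$ is
the closure of the principal ideal $\down p$.

Every $\mu$-ideal satisfies $I=\bigvee_{p\in I}[p]$, which gives local
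finiteness. Finally,
\begin{equation}\label{eq:trace}
\mu_*(I\wedge[p])=\mu_*(I\cap\down p)=\sup_{q\in I}\mu(p\wedge q).
\end{equation}
So $p\in I$ if and only if $\mu_*(I\wedge[p])=\mu(p)$, which gives
faithfulness.
\end{proof}

\begin{remark}
Every faithful measure frame is strict; in particular $D^{\inn}$ is. Indeed, if
$a\le b$ have the same finite measure and $k\in F^{\fin}$, then
$\nu(b\wedge k)-\nu(a\wedge k)=d(b\wedge k,a)\le d(b,a)=0$, where $d$ is taken
in $F^{\fin}$.
\end{remark}

\subsection{Functoriality}

\begin{lemma}[Extension lemma]\label{lem:extension}
Let $(F,\nu)$ be a strict measure frame and $h : D\to F^{\fin}$ a morphism of
valuation sites. Then
\[
h^\sharp(I)=\bigvee_{q\in I}h(q)
\]
is the unique morphism $D^{\inn}\to F$ in $\MeasFrm$ with
$h^\sharp([p])=h(p)$ for all $p$. It is an order embedding.
\end{lemma}

\begin{proof}
Consider the formula first on all of $\Idl(D)$. There it sends $\down p$ to
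$h(p)$. It preserves joins because $h$ preserves finite joins, binary meets by
distributivity in $F$, and the measure because $h(I)$ is directed. Hence
$\nu(h(p)\wedge h^\sharp(I))=\sup_{q\in I}\mu(p\wedge q)$. Comparing this with
$\nu(h(p))=\mu(p)$, strictness gives
\[
h(p)\le h^\sharp(I) \quad\Longleftrightarrow\quad p\in\overline I.
\]
Read from right to left, this says $h^\sharp(\overline I)=h^\sharp(I)$, so
$h^\sharp$ descends along closure to a morphism on $D^{\inn}$. Read from left
to right, it says that this morphism is an order embedding. Uniqueness follows
from $I=\bigvee_{p\in I}[p]$.
\end{proof}

\begin{theorem}\label{thm:adjunction}
There is an idempotent adjunction
\[
(-)^{\inn} : \ValSite \rightleftarrows \MeasFrm_{\mathrm{str}} : (-)^{\fin}
\]
with unit $p\mapsto[p]$. The unit is invertible at $D$ if and only if $D$ is
faithful and bounded $\sigma$-complete. The counit is invertible at $F$ if and
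only if $F$ is locally finite and faithful. These two full subcategories are
therefore equivalent.
\end{theorem}

\begin{proof}
The adjunction is Lemma~\ref{lem:extension}. By the same lemma, the counit
$(F^{\fin})^{\inn}\to F$ is an order embedding whose image consists of the
joins of elements of $F^{\fin}$. It is thus invertible when $F$ is locally
finite. Conversely, if it is invertible, then $F$ is locally finite and
faithful by Proposition~\ref{prop:frame}. In particular the counit is
invertible at every $D^{\inn}$, which is idempotency.

For strict $F$, the site $F^{\fin}$ is faithful and bounded $\sigma$-complete.
So $D$ has both properties if its unit is invertible. Conversely, assume that
$D$ has both. If $[p]\le[q]$, then $\mu(p\wedge q)=\mu(p)$, so $p\le q$. Thus
the unit is an order embedding. Given a $\mu$-ideal $I$ of finite measure, pick
an ascending sequence $p_n\in I$ with $\mu(p_n)\to\mu_*(I)$. It is a
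$\mu$-approximation of its join $p$, so $p\in I$ and $\mu(p)=\mu_*(I)$. Hence
$I=[p]$ by strictness, and the unit is surjective.
\end{proof}

\begin{example}\label{ex:counter}
Give $F=\{0<1\}$ the zero measure and let $D=F^{\fin}$. The only $\mu$-ideal is
$D$ itself, so there is exactly one morphism $D^{\inn}\to F$. But there are two
morphisms $D\to F^{\fin}$, namely zero and the identity. Hence $(-)^{\inn}$ is
not left adjoint to $(-)^{\fin}$ on all of $\MeasFrm$.

More generally, if $F$ is not strict, then $D=F^{\fin}$ contains elements $p<q$
of equal measure. They satisfy $[p]=[q]$, so the identity of $D$ does not
extend to $D^{\inn}$. The universal property thus holds for the strict measure
frames and for no others. On all of $\MeasFrm$, the left adjoint of
$(-)^{\fin}$ is instead $D\mapsto(\Idl(D),\mu_*)$. This is the first part of
the proof of Lemma~\ref{lem:extension}, with uniqueness given by
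$I=\bigvee_{p\in I}\down p$.
\end{example}

\section{Radon valuations and the locale of sublocales}

\begin{definition}
A valuation site is \emph{almost Boolean} if, whenever
$c_0\le c_1\le\dots\le c$ and $\epsilon>0$, there are $e\le c$ and
$m\in\mathbb N$ such that
\[
\mu(e\wedge c_n)=0 \text{ for all } n, \qquad
\mu(c)-\mu(e\vee c_m)<\epsilon.
\]
A \emph{Radon valuation} on a Hausdorff space $X$ is a finite, almost Boolean
valuation on $\K(X)$.
\end{definition}

A Radon measure gives an example: take for $e$ a compact subset of
$c\setminus\bigcup_n c_n$ of nearly full measure, and take $m$ large.

\begin{lemma}\label{lem:boolean}
If $(D,\mu)$ is almost Boolean, then $D^{\inn}$ is Boolean.
\end{lemma}

\begin{proof}
Let $I$ be a $\mu$-ideal, let $\neg I$ be the largest $\mu$-ideal whose meet
with $I$ is $0$, and let $c\in D$. By \eqref{eq:trace} there is an ascending
sequence $c_n\le c$ in $I$ with $\mu(c_n)\to\mu_*(I\wedge[c])$. By strictness,
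$I\wedge[c]=\bigvee_n[c_n]$. Given $\epsilon>0$, take $e$ and $m$ as in the
definition. Then $I\wedge[e]=\bigvee_n[e\wedge c_n]=0$, so $e\in\neg I$. Thus
$e\vee c_m$ lies in $I\vee\neg I$, and $d(c,e\vee c_m)<\epsilon$. As
$I\vee\neg I$ is closed, it contains $c$. Hence $I\vee\neg I=1$.
\end{proof}

Let $\mu$ be a Radon valuation on $X$, and let $X^\mu$ be the locale with frame
$\K(X)^{\inn}$. For any subset $A\subset X$, let $\langle A\rangle$ be the
closure of the ideal of compact subsets of $A$. Thus
\[
\langle A\rangle=\bigvee_{K\subset A}[K], \qquad
\mu_*\langle A\rangle=\sup_{K\subset A}\mu(K),
\]
with $K$ ranging over compact sets.

\begin{lemma}\label{lem:subsets}
The map $A\mapsto\langle A\rangle$ preserves finite intersections, finite
unions of closed sets, and arbitrary unions of open sets.
\end{lemma}

\begin{proof}
We have $\langle X\rangle=1$, and binary intersections are covered by
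Lemma~\ref{lem:closure}. For unions, it suffices to write each compact
$K\subset\bigcup_i A_i$ as a finite union of compact sets, each contained in
some $A_i$. In the closed case use the sets $K\cap A_i$. In the open case, every
point of the compact Hausdorff space $K$ has a compact neighbourhood in $K$
that lies in some $A_i$, and finitely many of these cover $K$.
\end{proof}

So $U\mapsto\langle U\rangle$ is a frame homomorphism $\Op(X)\to\Op(X^\mu)$. It
defines the map $X^\mu\to X$, and it gives $X$ the measure
$U\mapsto\mu_*\langle U\rangle$. By Lemma~\ref{lem:boolean} and
Theorem~\ref{thm:dissolution}, there is a unique frame homomorphism
\[
u_X : \Sl(X)^{op}\to\Op(X^\mu) \qquad\text{with}\qquad
u_X(\nabla U)=\langle U\rangle.
\]
We equip $\SL(X)$ with the measure $\mu_*\circ u_X$. The map $\SL(X)\to X$ is
then measure-preserving by construction.

\begin{definition}
Let $\mu$ and $\nu$ be Radon valuations on $X$ and $Y$. A continuous map
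$f : X\to Y$, not necessarily proper, is \emph{compactly measure-preserving} if
$\mu_*\langle f^{-1}C\rangle=\nu(C)$ for every compact $C\subset Y$.
\end{definition}

\begin{theorem}\label{thm:sublocales}
If $f : (X,\mu)\to(Y,\nu)$ is compactly measure-preserving, then $\SL(f)$ is
measure-preserving. Hence $(X,\mu)\mapsto(\SL(X),\mu_*\circ u_X)$ is a functor
from Hausdorff spaces with a Radon valuation to locales with a measure and
globally defined measure-preserving maps.
\end{theorem}

\begin{proof}
Preimages of compact sets are closed, so by Lemma~\ref{lem:subsets} the map
$C\mapsto\langle f^{-1}C\rangle$ is a lattice homomorphism
$\K(Y)\to\Op(X^\mu)$. It preserves valuations by hypothesis.
Lemma~\ref{lem:extension} extends it to a morphism
$g : \Op(Y^\nu)\to\Op(X^\mu)$ in $\MeasFrm$. For every subset $A\subset Y$ we
have
\[
g\langle A\rangle=\bigvee_{C\subset A}\langle f^{-1}C\rangle
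=\langle f^{-1}A\rangle,
\]
because a compact $K\subset f^{-1}A$ lies in the preimage of the compact set
$f(K)\subset A$. In particular $\mu_*\langle f^{-1}A\rangle=\nu_*\langle
A\rangle$, so compactly measure-preserving maps compose.

Taking $A=Y$ shows that $g$ is a frame homomorphism. Taking $A$ open shows that
$g\circ u_Y$ and $u_X\circ\SL(f)^*$ agree after precomposition with $\nabla$.
They are therefore equal, by Theorem~\ref{thm:dissolution}, and
\[
\mu_*\circ u_X\circ\SL(f)^*=\mu_*\circ g\circ u_Y=\nu_*\circ u_Y. \qedhere
\]
\end{proof}

\section{Comparison with classical Radon measures}\label{sec:classical}

We use the same definition as \cite{Leh25}; compare \cite[411H]{Fre03}.

\begin{definition}
A \emph{Radon measure} on a Hausdorff space $X$ is a complete measure space
$(X,\B,\mu)$, with all open sets measurable, that is
\begin{itemize}
\item \emph{inner regular}: $\mu(E)$ is the supremum of the measures of the
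compact subsets of $E$, for each $E\in\B$;
\item \emph{locally finite}: $X$ is covered by open sets of finite measure;
\item \emph{locally determined}: a set is measurable if its intersection with
every measurable set of finite measure is measurable.
\end{itemize}
\end{definition}

Every compact set lies in an open set of finite measure, so $(\K(X),\mu)$ is a
valuation site. A compact set $S$ is \emph{self-supporting} if it is non-empty
and $\mu(S\cap U)>0$ for every open $U$ that meets $S$.

\begin{lemma}\label{lem:support}
Every measurable set of positive measure contains a self-supporting compact
set.
\end{lemma}

\begin{proof}
Choose a compact subset $C$ of positive measure, and let $W$ be the union of
the relatively open null subsets of $C$. Each compact subset of $W$ is covered
by finitely many of them, so $W$ is null. Hence $S=C\setminus W$ is compact and
non-empty. If an open $U$ meets $S$, then $C\cap U\not\subset W$, so
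$\mu(S\cap U)=\mu(C\cap U)>0$.
\end{proof}

\begin{theorem}\label{thm:radon}
Let $(X,\B,\mu)$ be a Radon measure with null ideal $\N$. Then
\[
\Phi(E)=\{K\in\K(X)\mid\mu(K\setminus E)=0\}
\]
defines a measure-preserving isomorphism of frames
$\B/\N\to\K(X)^{\inn}$, and $\Phi(K)=[K]$ for compact $K$.
\end{theorem}

\begin{proof}
\emph{$\Phi$ is a measure-preserving order embedding.} The set $\Phi(E)$ is an
ideal. If $(K_i)$ is a $\mu$-approximation of $K$ in $\Phi(E)$, then
$\mu(K\setminus E)\le\inf_i\mu(K\setminus K_i)=0$, so it is a $\mu$-ideal.
Inner regularity gives $\mu_*(\Phi(E))=\mu(E)$. If $E\setminus E'$ is null,
then $\Phi(E)\subset\Phi(E')$. If it is not null, it contains a compact set of
positive measure, and this set lies in $\Phi(E)$ but not in $\Phi(E')$. For
compact $K$, every $C\in\Phi(K)$ is $\mu$-approximated by the single set
$C\cap K$, so $\Phi(K)=[K]$.

\emph{$\Phi$ is surjective.} Let $I$ be a $\mu$-ideal. By Zorn's lemma, choose
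a maximal family $\mathcal S$ of pairwise disjoint self-supporting members of
$I$, and put $E=\bigcup\mathcal S$.

An open set of finite measure meets only countably many $S\in\mathcal S$, since
the non-empty intersections are disjoint and have positive measure. The same
therefore holds for every compact $K$, so that
\begin{equation}\label{eq:countable}
K\cap E \text{ is a countable union of members of } I.
\end{equation}
A measurable set of finite measure is a countable union of compact sets
together with a null set. By \eqref{eq:countable} and completeness, its
intersection with $E$ is measurable. Hence $E\in\B$.

If $K\in\Phi(E)$, then the finite partial unions in \eqref{eq:countable} form a
$\mu$-approximation of $K$, so $K\in I$. Conversely, let $K\in I$. If
$K\setminus E$ were not null, Lemma~\ref{lem:support} would give a
self-supporting compact subset of it. This subset would belong to $I$ and be
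disjoint from $E$, contradicting maximality. Thus $I=\Phi(E)$.

So $\Phi$ is an order isomorphism. Any intersection of $\mu$-ideals is a
$\mu$-ideal, so both sides are complete Boolean algebras, and $\Phi$ is an
isomorphism of frames.
\end{proof}

\begin{remark}
Completeness of $\B/\N$ came out of the proof. Together with semi-finiteness,
which is immediate from inner regularity, this is the statement that Radon
measures are localizable.
\end{remark}

\end{document}
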